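\documentclass[oneside]{amsart}
\usepackage[top=1in, bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\im}{\mathbf i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Xb}{\mathbf X}
\newcommand{\Zb}{\mathbf Z}
\newcommand{\Cb}{\mathbf C}
\newcommand{\Rb}{\mathbf R}
\newcommand{\Ib}{\mathbf I}
\newcommand{\hRb}{\hat{\mathbf R}}
\newcommand{\Db}{\boldsymbol\Delta}
\newcommand{\hU}{\hat\Upsilon}
\newcommand{\eb}{\mathbf e}
\newcommand{\ub}{\mathbf u}
\newcommand{\vb}{\mathbf v}
\newcommand{\kb}{\mathbf k}
\newcommand{\yb}{\mathbf y}
\newcommand{\zb}{\mathbf z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{Th}{Theorem}[section]
\newtheorem{lemma}[Th]{Lemma}
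\newtheorem{prop}[Th]{Proposition}
\newtheorem{corol}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Rq}{Remark}[section]
\numberwithin{equation}{section}

\title[A short proof of ratio consistency]{A short proof of ratio
consistency for long range dependent Toeplitz covariance estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Xb=\Cb_N^{1/2}\Zb\Rb_M^{1/2}$, where $\Zb$ has Gaussian or spherical
rows and $\Rb_M$ is the Toeplitz covariance matrix of a long range dependent
process. Tian and Yao proved a large deviation bound for the relative error
of the unbiased Toeplitz estimator of $\Rb_M$. We give a short elementary
proof of their theorem. A random cutting of the time axis reduces the error
at one frequency to the Fej\'er means of the spectral density, and Jensen's
inequality passes from one frequency to the spectral norm with no
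discretization. The resulting bound holds for every $M\ge2$ and every
deviation level, and its prefactor is $2M$ in place of $2M^\beta$,
$\beta\ge3$.
\end{abstract}

\maketitle

\section{Introduction}
We observe an $N\times M$ matrix
\begin{equation}\label{eq:model}
\Xb=\Cb_N^{1/2}\Zb\Rb_M^{1/2},
\end{equation}
in which $\Zb$ is a standardized white noise, $\Cb_N$ is positive
semi-definite, and $\Rb_M=(r_{j-k})_{j,k=1}^M$ is a Toeplitz covariance
matrix. Put $\xi_N=N^{-1}\tr\Cb_N$. The matrix
$(S_{j,k}):=N^{-1}\Xb^*\Xb$ has mean $\xi_N\Rb_M$, and so does its average
along diagonals,
\begin{equation}\label{eq:estimator}
\hRb_M:=(\hat r_{j-k})_{j,k=1}^M,\qquad
\hat r_m:=\frac1{M-|m|}\sum_{j-k=m}S_{j,k}.
\end{equation}

For summable $(r_m)$ and Gaussian data, Vinogradova, Couillet and Hachem
\cite{VCH} proved a concentration inequality for $\hRb_M$ in spectral norm.
Kabanava and Rauhut \cite{KR} obtained non-asymptotic bounds for masked
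versions of $\hRb_M$ and more general distributions. These bounds deteriorate
as $\|\Rb_M\|$ grows, and under long range dependence (LRD) it grows like a
power of $M$. Tian and Yao \cite{TY} showed that the relative error
\[
\Db:=\Rb_M^{-1/2}\hRb_M\Rb_M^{-1/2}-\xi_N\Ib
\]
is nevertheless small. This \emph{ratio consistency} is their main theorem
\cite[Theorem~2.2]{TY}, and it justifies using $\hRb_M$ to whiten $\Xb$.

The only proof known to us is the original one. It attaches a quadratic form
to each frequency and bounds the Frobenius norm of that form. This takes three
estimates of a two-variable kernel, the asymptotics of $\|\Rb_M\|$, and
separate arguments in three ranges of frequencies. The form is then
diagonalized, and its Laplace transform is studied separately for Gaussian and
spherical noise. Finally, a fine mesh with two approximation errors makes the
estimate uniform in the frequency.

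We prove the theorem in full from the following two observations.
\begin{enumerate}[label=(\roman*)]
\item The weight $1/(M-|j-k|)$ is a probability. For a suitable random
cutting of $\{1,\dots,M\}$ and $j\le k$, it is the chance that $j$ lies in
the first piece and $k$ in the last. The quadratic form is therefore dominated
by a mixture of squared sums over intervals. Its moments follow from
Minkowski's inequality and a bound on Fej\'er means, for all the noise
distributions at once.
\item Each eigenvalue of $\Db$ is an average over frequencies of a scalar
relative error. By Jensen's inequality, an exponential moment bound at a
single frequency gives one for $\|\Db\|$, at the cost of a factor $M$. No
supremum over frequencies is needed.
\end{enumerate}
Apart from elementary analysis and probability, we use only Potter's bound
for slowly varying functions.

Several ingredients come from earlier work. The trigonometric polynomial and
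the quadratic form in \S\ref{subsec:prelim} are those of \cite{VCH,TY}; the
identity linking them is credited in \cite{VCH} to Vallet and Loubaton. The
convexity argument in (ii) is the one behind the Berezin--Lieb inequality
\cite{Be,Li} (see also \cite[Proposition~2.1]{CM}), used here in the spirit of
the matrix Laplace transform method \cite{AW}. The comparison of spherical
with Gaussian vectors by polar decomposition appears in \cite{TY}, as does the
splitting of a spectral integral at half the frequency. Representing a kernel
through a random partition is a familiar device, as in the random binning of
\cite{RR}. We have not met the representation (i), or the use of (ii) for this
estimator, in the literature.

\subsection*{Notations} We write $\|\cdot\|$ for the Euclidean and spectral
norms, ${}^*$ for the conjugate transpose, and $\|W\|_p=(\E|W|^p)^{1/p}$ for a
random variable $W$. An \emph{interval} $I$ is a nonempty set of consecutive
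elements of $\{1,\dots,M\}$. Its cardinality is $|I|$, and
$\yb(I):=\sum_{j\in I}y_j$ for $\yb\in\C^M$. The symbols $\wedge$ and $\vee$
denote minimum and maximum, and $H_M:=\sum_{j=1}^M1/j$. Integrals without
limits are over $[-\pi,\pi]$.

\subsection*{Organization} The assumptions and the theorem are in
\S\ref{sec:main}, and the whole proof is in \S\ref{sec:proof}.

\section{Main results}\label{sec:main}
\subsection{Model and assumptions}
Our hypotheses on \eqref{eq:model} are those of \cite{TY}.
\begin{enumerate}[leftmargin=*,label={\bf A\arabic*}]
\item\label{A1} The rows $\zb_1,\dots,\zb_N$ of $\Zb$ are i.i.d.\ in $\R^M$ or
$\C^M$. Their law is either standard Gaussian or uniform on the centered
sphere of radius $\sqrt M$. In every case $\E\zb_n^*\zb_n=\Ib$.
\item\label{A2} $\Cb_N=\diag(c_1,\dots,c_N)$ is deterministic, and for some
constants $C,\kappa>0$,
\[
\sum_{n=1}^Nc_n^2\le CN,\qquad 0\le c_n\le\kappa\log M.
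\]
\item\label{A3} $r_m=\frac1{2\pi}\int f(\theta)e^{-\im m\theta}\dd\theta$ for
a positive integrable function $f$ on $[-\pi,\pi]$ that is bounded outside
each neighborhood of $0$.
\item\label{A4} $\essinf f>0$.
\item\label{A5} $f(\theta)=|\theta|^{-a}L(1/|\theta|)$ for
$0<|\theta|\le\pi$, with $0<a<1$ and $L$ slowly varying at infinity.
\end{enumerate}
Since $f$ is positive, $\Rb_M$ is positive definite and $\Db$ is well defined.

\subsection{Ratio consistency of the unbiased estimator}
\begin{Th}\label{th:main}
Assume \ref{A1}--\ref{A5}. There is a constant $K>0$, depending only on $f$,
such that for all $M\ge2$, $N\ge1$ and $x>0$,
\begin{equation}\label{eq:main}
\P\left(\left\|\Rb_M^{-1/2}\hRb_M\Rb_M^{-1/2}-\xi_N\Ib\right\|>x\right)
\le 2M\exp\left(-\frac{Nx^2}{K(C+\kappa x)\log^2M}\right).
\end{equation}
\end{Th}

This contains the theorem of Tian and Yao.

\begin{corol}[{\cite[Theorem~2.2]{TY}}]\label{cor:TY}
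Assume \ref{A1}--\ref{A5}, and let $dM^{-\gamma}\le x_M\le DC/\kappa$ for some
constants $d,D,\gamma>0$. There is $K'>0$ such that for every integer
$\beta>2+a+\gamma$ and all $M\ge2$, $N\ge1$,
\[
\P(\|\Db\|>x_M)\le
2\exp\left(-\frac{Nx_M^2}{CK'\log^2M}+\beta\log M\right).
\]
\end{corol}
\begin{proof}
In \eqref{eq:main} we have $C+\kappa x_M\le(1+D)C$ and $M\le M^\beta$. Take
$K'=(1+D)K$.
\end{proof}

\begin{Rq}
The lower bound on $x_M$ plays no role, and $\beta=1$ is allowed. By the
Borel--Cantelli lemma, $\|\Db\|\to0$ almost surely when $M\to\infty$ and
$N(M)/\log^3M\to\infty$. The factor $\log^2M$ is the same as in \cite{TY}, and
we do not claim that it is optimal.
\end{Rq}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}
\subsection{Some preliminaries}\label{subsec:prelim}
For $\theta\in[-\pi,\pi]$ and $\yb\in\C^M$, define the real numbers
\[
\hU(\theta):=\sum_{|m|<M}\hat r_me^{\im m\theta},\qquad
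q(\yb):=\sum_{j,k=1}^M\frac{\overline{y_j}\,y_k}{M-|j-k|}.
\]
Let $\yb_n^\theta$ be the vector with coordinates
$(\zb_n\Rb_M^{1/2})_j\,e^{-\im j\theta}$, $1\le j\le M$. Substituting
\eqref{eq:estimator} gives
\begin{equation}\label{eq:sum}
\hU(\theta)=\sum_{j,k=1}^M\frac{S_{j,k}\,e^{\im(j-k)\theta}}{M-|j-k|}
=\frac1N\sum_{n=1}^Nc_n\,q(\yb_n^\theta).
\end{equation}
The relative error at the frequency $\theta\ne0$ is
\[
h(\theta):=\frac{\hU(\theta)-\E\hU(\theta)}{f(\theta)}.
\]
Let $\eb_\theta$ be the column vector $(e^{-\im j\theta})_{j=1}^M$. For
$|m|<M$, the $m$th Fourier coefficients of $f$ and $hf$ are $r_m$ and
$\hat r_m-\xi_Nr_m$. In matrix form,
\begin{equation}\label{eq:toeplitz}
\Rb_M=\frac1{2\pi}\int f(\theta)\,\eb_\theta\eb_\theta^*\dd\theta,\qquad
\hRb_M-\xi_N\Rb_M
=\frac1{2\pi}\int h(\theta)f(\theta)\,\eb_\theta\eb_\theta^*\dd\theta.
\end{equation}

\subsection{Relative error at one frequency}
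The key estimate is the following. It is proved in \S\ref{subsec:moments}.

\begin{prop}\label{prop:moments}
There is $K_1>0$, depending only on $f$, such that for almost every $\theta$
and all integers $M\ge2$, $p\ge1$,
\[
\E|q(\yb_n^\theta)|^p\le p!\,\bigl(K_1f(\theta)\log M\bigr)^p.
\]
\end{prop}

We apply it as in the usual proof of Bernstein's inequality. Fix such a
$\theta$, and put $B:=K_1\log M$ and $W_n:=q(\yb_n^\theta)/f(\theta)$. For
real $t$ with $|t|B\le1/2$,
\[
\E e^{tW_n}\le1+t\,\E W_n+\sum_{p\ge2}(|t|B)^p
\le\exp\bigl(t\,\E W_n+2B^2t^2\bigr).
\]
By \eqref{eq:sum}, $Nh(\theta)=\sum_nc_n(W_n-\E W_n)$, and the terms are
independent. Take $t=\pm sc_n$, and use \ref{A2} together with
$e^{|u|}\le e^u+e^{-u}$. This yields
\begin{equation}\label{eq:onefreq}
\E e^{Ns|h(\theta)|}\le2e^{2NCB^2s^2}
\qquad\text{for }0\le s\le\frac1{2B\kappa\log M}.
\end{equation}

\subsection{From one frequency to the spectral norm by convexity}
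Set $\kb_\theta:=\sqrt{f(\theta)/(2\pi)}\,\Rb_M^{-1/2}\eb_\theta$, a
deterministic vector. Then \eqref{eq:toeplitz} becomes
\[
\Ib=\int\kb_\theta\kb_\theta^*\dd\theta,\qquad
\Db=\int h(\theta)\,\kb_\theta\kb_\theta^*\dd\theta.
\]
Let $\ub$ be a unit eigenvector of the Hermitian matrix $\Db$ with
$|\ub^*\Db\ub|=\|\Db\|$. The first identity shows that
$|\ub^*\kb_\theta|^2\dd\theta$ is a probability measure and, on taking traces,
that $\int\|\kb_\theta\|^2\dd\theta=M$. The second gives
$\|\Db\|\le\int|h(\theta)|\,|\ub^*\kb_\theta|^2\dd\theta$. By the inequalities
of Jensen and Cauchy--Schwarz, for $s\ge0$,
\[
e^{Ns\|\Db\|}\le\int e^{Ns|h(\theta)|}|\ub^*\kb_\theta|^2\dd\theta
\le\int e^{Ns|h(\theta)|}\|\kb_\theta\|^2\dd\theta.
\]
The random vector $\ub$ no longer appears on the right. Markov's inequality,
Tonelli's theorem and \eqref{eq:onefreq} now give
\[
\P(\|\Db\|>x)\le2M\exp\bigl(-Ns(x-2CB^2s)\bigr)
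\]
for every $s$ allowed in \eqref{eq:onefreq}. The value
$s=x/(4CB^2+2B\kappa x\log M)$ is allowed, and it satisfies $2CB^2s\le x/2$.
Hence
\[
\P(\|\Db\|>x)\le2Me^{-Nsx/2}
=2M\exp\left(-\frac{Nx^2}{(8K_1^2C+4K_1\kappa x)\log^2M}\right),
\]
which proves \eqref{eq:main} with $K=8K_1^2\vee4K_1$. \qed

\subsection{Proof of Proposition~\ref{prop:moments}}\label{subsec:moments}
We first dominate $q$ by squares of sums over intervals. The statement is
deterministic, and the randomness in its proof is unrelated to the data.

\begin{lemma}\label{lem:cut}
There are weights $w_I\ge0$, indexed by the intervals, such that
\[
\sum_Iw_I|I|=2H_M\qquad\text{and}\qquad
|q(\yb)|\le\sum_Iw_I\,|\yb(I)|^2\quad\text{for all }\yb\in\C^M.
\]
\end{lemma}
\begin{proof}
Let $U_0,\dots,U_{M-1}$ be independent and uniform on $[0,1]$. Cut
$\{1,\dots,M\}$ between $i$ and $i+1$ whenever $U_i>U_0$. Let $J$ be the piece
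containing $1$, and $J'$ the piece containing $M$. For $j\le k$, the event
$\{j\in J,\ k\in J'\}$ says that $U_0$ is the largest of the $M-(k-j)$
variables $U_0,\dots,U_{j-1},U_k,\dots,U_{M-1}$. By symmetry,
\begin{equation}\label{eq:cut}
\P(j\in J,\ k\in J')=\frac1{M-(k-j)}.
\end{equation}
Thus $q(\yb)=\E T$, where $T$ is the sum of $\overline{y_j}\,y_k$ over the
pairs $(j,k)$ with $j\wedge k\in J$ and $j\vee k\in J'$.

If there is no cut, then $T=|\yb(J)|^2$. Otherwise $J$ lies strictly to the
left of $J'$, and $T=2\Re\bigl(\overline{\yb(J)}\,\yb(J')\bigr)$. In both
cases $|T|\le|\yb(J)|^2+|\yb(J')|^2$, so the inequality holds with
$w_I:=\P(J=I)+\P(J'=I)$. Finally, \eqref{eq:cut} with $k=M$ gives
$\P(j\in J)=1/j$. Hence $\E|J|=H_M$, and likewise $\E|J'|=H_M$.
\end{proof}

The variance of a sum over an interval is governed by the Fej\'er kernel
$F_\ell(u):=\ell^{-1}\bigl|\sum_{j=1}^\ell e^{\im ju}\bigr|^2$. The next lemma
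is the only place where the shape of $f$ matters.

\begin{lemma}\label{lem:fejer}
There is $A>0$, depending only on $f$, such that for almost every $\theta$ and
all $\ell\ge1$,
\[
\frac1{2\pi}\int F_\ell(\theta-t)f(t)\dd t\le Af(\theta).
\]
\end{lemma}
\begin{proof}
Fix $0<\varepsilon<a\wedge(1-a)$ and put $b=a+\varepsilon<1$. Potter's bound
\cite[Theorem~1.5.6]{BGT} states that, for some $\delta\in(0,\pi)$,
\[
L(u)/L(v)\le2\,(u/v\vee v/u)^\varepsilon\qquad\text{for all }u,v\ge1/\delta.
\]
By \ref{A5}, for $0<|t|,|\theta|\le\delta$ and $K_0=2$, it follows that
\begin{equation}\label{eq:potter}
f(t)\le K_0f(\theta)\bigl(1\vee|\theta/t|\bigr)^b.
\end{equation}
By \ref{A3} and \ref{A4}, the ratio $f(t)/f(|t|\wedge\delta)$ lies between two
positive constants outside a null set. Moreover
$(|\theta|\wedge\delta)/(|t|\wedge\delta)\le1\vee|\theta/t|$. So, with a
larger $K_0$, \eqref{eq:potter} holds for all $t,\theta\in[-\pi,\pi]$ outside
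a null set.

The geometric sum in $F_\ell(u)$ has modulus at most $\ell$ and at most
$1/|\sin(u/2)|$, so $F_\ell(u)\le1/|\sin(u/2)|$. If $|t|<|\theta|/2$, then
$|\theta-t|/2$ lies between $|\theta|/4$ and $\pi-|\theta|/4$, whence
$F_\ell(\theta-t)\le1/\sin(|\theta|/4)\le2\pi/|\theta|$. If
$|t|\ge|\theta|/2$, then \eqref{eq:potter} gives $f(t)\le2^bK_0f(\theta)$.
Since $F_\ell$ has mean $1$ over a period,
\[
\frac1{2\pi}\int F_\ell(\theta-t)f(t)\dd t
\le K_0f(\theta)\left(2^b+\frac1{|\theta|}
\int_{|t|<|\theta|/2}\left|\frac\theta t\right|^b\dd t\right)
=2^bK_0\,\frac{2-b}{1-b}\,f(\theta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
For every column vector $\vb\in\C^M$ and every integer $p\ge1$,
\begin{equation}\label{eq:linear}
\bigl\||\zb_n\vb|^2\bigr\|_p\le2(p!)^{1/p}\|\vb\|^2.
\end{equation}
Indeed, suppose that $\zb_n$ is Gaussian, real or complex. The real and
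imaginary parts of $\zb_n\vb$ are centered Gaussian variables whose variances
add up to $\|\vb\|^2$. Minkowski's inequality for the sum of their squares,
with $(2p-1)!!\le2^pp!$, gives \eqref{eq:linear}. If $\zb_n$ is spherical,
then $\rho\zb_n$ is standard Gaussian for an independent $\rho\ge0$ with
$\E\rho^2=1$. Since $\E\rho^{2p}\ge1$, we have
$\E|\zb_n\vb|^{2p}\le\E|\rho\zb_n\vb|^{2p}$, and \eqref{eq:linear} holds
again.

Fix $\theta$ as in Lemma~\ref{lem:fejer}. For an interval $I$, let
$\eb_{\theta,I}$ be $\eb_\theta$ with the coordinates outside $I$ set to zero.
Then $\yb_n^\theta(I)=\zb_n\vb_I$ with $\vb_I:=\Rb_M^{1/2}\eb_{\theta,I}$. By
\eqref{eq:toeplitz} and Lemma~\ref{lem:fejer},
\[
\|\vb_I\|^2=\frac1{2\pi}\int|\eb_{\theta,I}^*\eb_t|^2f(t)\dd t
=\frac{|I|}{2\pi}\int F_{|I|}(\theta-t)f(t)\dd t\le A|I|f(\theta).
\]
Combining Lemma~\ref{lem:cut}, Minkowski's inequality and \eqref{eq:linear},
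we obtain
\[
\|q(\yb_n^\theta)\|_p\le\sum_Iw_I\bigl\||\zb_n\vb_I|^2\bigr\|_p
\le2(p!)^{1/p}Af(\theta)\sum_Iw_I|I|=4(p!)^{1/p}AH_Mf(\theta).
\]
As $H_M\le1+\log M\le3\log M$ for $M\ge2$, the proposition holds with
$K_1=12A$.
\end{proof}

\begin{thebibliography}{9}
\bibitem{AW} R.~Ahlswede and A.~Winter.
Strong converse for identification via quantum channels.
\emph{IEEE Trans. Inform. Theory}, 48:569--579, 2002.

\bibitem{Be} F.~A. Berezin.
Covariant and contravariant symbols of operators.
\emph{Math. USSR-Izv.}, 6:1117--1151, 1972.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels.
\emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{CM} T.~Camper and M.~Mitkovski.
A semi-classical Szeg\H{o}-type limit theorem for Toeplitz operators.
arXiv:2411.19298.

\bibitem{KR} M.~Kabanava and H.~Rauhut.
Masked Toeplitz covariance estimation. arXiv:1709.09377.

\bibitem{Li} E.~H. Lieb.
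The classical limit of quantum spin systems.
\emph{Comm. Math. Phys.}, 31:327--340, 1973.

\bibitem{RR} A.~Rahimi and B.~Recht.
Random features for large-scale kernel machines.
In \emph{Advances in Neural Information Processing Systems 20}, 2007.

\bibitem{TY} P.~Tian and J.~Yao.
Ratio-consistent estimation for long range dependent Toeplitz covariance with
application to matrix data whitening.
\emph{Electron. J. Statist.}, 16(2):5035--5079, 2022.
Numbering follows arXiv:2006.02070.

\bibitem{VCH} J.~Vinogradova, R.~Couillet, and W.~Hachem.
Estimation of Toeplitz covariance matrices in large dimensional regime with
application to source detection.
\emph{IEEE Trans. Signal Process.}, 63, 2015. arXiv:1403.1243.
\end{thebibliography}

\end{document}
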